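\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem*{theorem*}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}

\newcommand{\I}{\mathrm{i}}
\newcommand{\Cl}{\mathrm{Cl}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Dirac operators on singular spaces]{Dirac operators on singular spaces:\\ the fundamental class is the only obstruction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be the compact metric completion of a Riemannian spin manifold $M$ of dimension $n\geq 3$. We prove that $M$ has a metric with completion $X$ whose Dirac operator is essentially self-adjoint with compact resolvent if and only if the fundamental class of $M$ extends to $KO_n(X)$. Every extension is realized, and by an invertible operator exactly when its index vanishes. Nothing is assumed about the singularities. The spin$^c$ version realizes the Riemann--Roch theorem of Baum--Fulton--MacPherson by a Dirac operator on every normal projective variety of dimension at least two.
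\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be a connected spin manifold of dimension $n$. For a Riemannian metric $g$ on $M$ we write $D^g$ for the Clifford-linear Dirac operator.\medskip

If $M$ is closed, the index $\alpha(M)\in KO_n(\mathrm{pt})$ obstructs the invertibility of $D^g$, and hence positive scalar curvature. Ammann, Dahl and Humbert \cite{ADH} proved by surgery that invertibility has no other obstruction. Gro{\ss}e and Pederzani \cite{GP} showed that for $n\geq 3$ even the homotopy type of the space of metrics with invertible Dirac operator is a spin bordism invariant. On a singular space a more basic question comes first: does the space have a Dirac operator with discrete spectrum at all?\medskip

We allow arbitrary singularities. Let $M$ be noncompact, and let $g_0$ be a metric on $M$ whose metric completion $X$ is compact. We call $S=X\setminus M$ the singular set. Examples are stratified pseudomanifolds with connected links and normal projective varieties, but $S$ may also be fractal.

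\begin{definition}
A smooth metric $g$ on $M$ is \emph{admissible} if the identity of $M$ extends to a homeomorphism from the completion of $(M,g)$ to $X$, and $D^g$ is essentially self-adjoint on compactly supported smooth spinors and has compact resolvent.
\end{definition}

For admissible $g$ the commutators of $D^g$ with Lipschitz functions are bounded. Hence $D^g$ has a class $[D^g]\in KO_n(X)$ in analytic $KO$-homology \cite{BJ}, which determines the indices of all its twists by vector bundles on $X$. Its restriction to $M$ is the class $[M]\in KO_n(M)$ of the spin structure \cite[Sec.~10.8]{HR}. We call every $c\in KO_n(X)$ with $c|_M=[M]$ a \emph{fundamental class}, and we denote its image in $KO_n(\mathrm{pt})$ by $\ind c$.\medskip

For conical singularities and their iterations there is an analytic criterion.

\begin{theorem*}\cite{Chou,AG,HLV}
Let $g$ be an iterated wedge metric on a compact stratified pseudomanifold with spin regular part. If the Dirac operators of all links have a sufficiently large spectral gap around zero, then $D^g$ is essentially self-adjoint and has compact resolvent.
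\end{theorem*}

This underlies the index obstructions to positive scalar curvature on pseudomanifolds \cite{BPR}. There the gap is either assumed or deduced from positive scalar curvature of the links. The criterion does not say which spaces have admissible metrics, nor which classes arise. We answer both questions.

\begin{theorem}\label{thm:main}
Let $n\geq 3$. A class $c\in KO_n(X)$ is of the form $[D^g]$ for an admissible metric $g$ if and only if it is a fundamental class. In that case $g$ can be chosen with $D^g$ invertible if and only if $\ind c=0$.
\end{theorem}

Fundamental classes are described by the exact sequence
\[KO_n(S)\to KO_n(X)\to KO_n(M)\xrightarrow{\ \partial\ }KO_{n-1}(S).\]
Adding a class supported at a point of $S$ changes the index arbitrarily. This gives

\begin{corollary}
For $n\geq 3$ the following are equivalent:
\begin{enumerate}[(i)]
\item $\partial[M]=0$ in $KO_{n-1}(S)$;
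\item there is an admissible metric;
\item there is an admissible metric with invertible Dirac operator.
\end{enumerate}
\end{corollary}

Theorem~\ref{thm:main} also holds for spin$^c$ manifolds and complex $K$-homology, if the connection on the determinant line is chosen along with the metric. Singular varieties have a distinguished fundamental class \cite{BFM}, and we obtain

\begin{corollary}\label{cor:RR}
Let $X$ be an irreducible normal complex projective variety of dimension at least two. The canonical spin$^c$ structure of $X_{\mathrm{reg}}$ has an admissible metric and connection whose Dirac operator $D$ represents the Baum--Fulton--MacPherson class of $\mathcal O_X$. In particular, $D$ twisted by an algebraic vector bundle $E$ has index $\chi(X,E)$.
\end{corollary}

For comparison, the $L^2$-Dolbeault operator of the Fubini--Study metric with minimal boundary conditions computes the arithmetic genus of a resolution \cite{PS}. For isolated singularities, Lott \cite{Lott} represented the class of $\mathcal O_X$ by a Dolbeault complex with additional terms at the singular points.\medskip

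The metrics that we construct are complicated near $S$, and we do not claim that they are bi-Lipschitz to $g_0$. Two questions are left open here: when can one use wedge metrics, and what is the homotopy type of the space of admissible metrics?

\subsection*{Structure of the article}
Section~\ref{sec:prel} contains the preliminaries. Section~\ref{sec:steps} divides the case $\ind c=0$ into four steps, which are proved in Sections~\ref{sec:A} to~\ref{sec:E}. The ideas that we borrow are credited there. The general case and Corollary~\ref{cor:RR} are deduced in Section~\ref{sec:main}.

\section{Preliminaries}\label{sec:prel}

From now on $n\geq 3$, and $d_0$ is the distance on $X$ induced by $g_0$. Hilbert spaces are real, separable, graded right $\Cl_n$-modules, and operators are $\Cl_n$-linear. Resolvents act on the complexification. For analytic $KO$-homology we refer to \cite{K2} and \cite[Ch.~8 and App.~B]{HR}. An operator is \emph{pseudolocal} if it is bounded and commutes with $C(X)$ modulo compact operators.

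\subsection{Changing the metric}
The spinor bundle has fibre $\Cl_n$, and $v\cdot v=-|v|^2$. We identify the spaces of $L^2$-spinors of all metrics with one Hilbert space $H$, using \cite{BG} and the square root of the ratio of the volume densities. This respects multiplication by functions. For $g'$ near $g$ we have
\begin{equation}\label{eq:pert}
|(D^{g'}-D^g)\psi|\leq C|g'-g|\,|\nabla\psi|+C|\nabla(g'-g)|\,|\psi|,
\end{equation}
and for a positive function $w$ we have
\begin{equation}\label{eq:conf}
D^{w^2g}=w^{-1/2}D^gw^{-1/2}.
\end{equation}

If $g$ is complete, then $D=D^g$ is essentially self-adjoint. Let $H^s$ be the Sobolev space with norm $\|\psi\|_s=\|(1+D^2)^{s/2}\psi\|$. If $E$ is bounded and self-adjoint and $D+E-z$ is invertible, then by duality and interpolation the inverse maps $H^{-1/2}$ to $H^{1/2}$. Its norm is bounded in terms of $|z|$, $\|E\|$ and $\|(D+E-z)^{-1}\|$. So the inverse depends continuously on perturbations measured in the \emph{form norm}, that is, in the norm of operators $H^{1/2}\to H^{-1/2}$.

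\subsection{Green operators}
We will keep track of $KO$-homology classes by means of inverses. Let $Z$ be a compact metrizable space, and let $C(Z)$ act unitally on $H$. An odd bounded self-adjoint operator $R$ is a \emph{Green operator} over $Z$ if, for all $f$ in a dense subset of $C(Z)$, the commutator $[f,R]$ is compact and equal to $Rb_fR$ for a bounded operator $b_f$. We do not require $R$ to be injective.

The main example is the following. Let $g$ be complete, and suppose that the locally Lipschitz functions $f$ with $|df|_g\to0$ at infinity are dense in $C(X)$. If $E$ is odd, self-adjoint and pseudolocal and $D^g+E$ is invertible, then its inverse is a Green operator. Here $b_f=df\cdot{}+[E,f]$, and compactness follows from Rellich's lemma.

\begin{lemma}\label{lem:green}
A Green operator defines a Fredholm module $(\overline{RH},\sgn R)$, whose class we denote by $[R]$. Let $R_s$, $s\in[0,1]$, be a strongly continuous path of Green operators with a common dense set of functions $f$. If $b_{f,s}$ is bounded in $s$ and $[f,R_s]$ is norm continuous for each such $f$, then $[R_0]=[R_1]$.
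\end{lemma}

\begin{proof}
Since $fR=R(f+b_fR)$, the subspace $\overline{RH}$ is invariant. The operator $R(\lambda)=R(1+\I\lambda R)^{-1}$ has norm at most $\min\{\|R\|,1/|\lambda|\}$, and $\frac1\pi\int_{-t}^tR(\lambda)\,d\lambda$ converges strongly to $\sgn R$. Moreover,
\[[f,R(\lambda)]=(1+\I\lambda R)^{-1}[f,R](1+\I\lambda R)^{-1}=R(\lambda)b_fR(\lambda).\]
The first expression is compact, and norm continuous in $s$ along a path. The second shows that its integral converges in norm, uniformly in $s$. Hence $[f,\sgn R_s]$ is a norm continuous family of compact operators.

Let $\mathcal H$ be the Hilbert $C[0,1]$-module of continuous maps $\xi$ with $\xi(s)\in\overline{R_sH}$. It is the closure of $R\cdot C([0,1],H)$, and $\sgn R$ acts on it as a self-adjoint unitary. Choose an approximate unit $u_k$ of $C_0(\mathbb R\setminus\{0\})$. By the second expression above, $u_k(R)[f,\sgn R]u_k(R)\to[f,\sgn R]$ in norm. So the commutator is compact on $\mathcal H$, and $(\mathcal H,\sgn R)$ is a homotopy of Kasparov modules.
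\end{proof}

\subsection{Completions}
Two metrics on $M$, with distances $d$ and $d'$, have the same completion if
\begin{equation}\label{eq:same}
d(x,y)\leq Cd'(x,y)+\eta(x)+\eta(y),\qquad d'(x,y)\leq Cd(x,y)+\eta(x)+\eta(y)
\end{equation}
for a function $\eta$ tending to zero at infinity. Indeed, the identity is then uniformly continuous in both directions.

\begin{lemma}\label{lem:net}
Let $\gamma\leq\gamma'$ be metrics on $M$, where $\gamma$ has completion $X$, and put $r=\dist_\gamma(\cdot,S)/100$. There are a locally finite union $\mathcal N$ of $\gamma$-geodesic segments and a locally finite set $\mathcal V\subset\mathcal N$ with the following properties. Every $x\in M$ has $\gamma'$-distance less than $r(x)$ from $\mathcal V$. Any $v,v'\in\mathcal V$ are joined in $\mathcal N$ by a path of $\gamma$-length at most $2d_\gamma(v,v')$.
\end{lemma}

\begin{proof}
Choose $\mathcal V$ with the first property. Join $v$ to $v'$ by a minimizing geodesic whenever $d_\gamma(v,v')\leq50r(v)$. For any other pair, cut an almost minimizing path into pieces of length $20r(x)$, where $x$ is the initial point of the piece, and a shorter last piece. Then replace the division points by nearby points of $\mathcal V$.
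\end{proof}

We fix such a pair $(\mathcal N_0,\mathcal V_0)$ for $\gamma=\gamma'=g_0$.

\section{Steps to prove Theorem~\ref{thm:main}}\label{sec:steps}

Most of the work goes into the following case.

\begin{proposition}\label{prop:zero}
Every fundamental class $c$ with $\ind c=0$ is the class of an admissible metric with invertible Dirac operator.
\end{proposition}

We fix $c$ and pass through three complete metrics $h$, $g_1$, $g_2$.

\subsection{Representing $c$ by a perturbed Dirac operator}

\begin{proposition}[Proved in Section~\ref{sec:A}]\label{prop:A}
There are a smooth function $\rho\colon M\to(0,1]$ in $C_0(M)$, with $h=\rho^{-2}g_0$ complete, and an odd self-adjoint pseudolocal operator $G$ with $\|G\|\leq2$, such that $D^h+G$ is invertible. The inverse is a Green operator of class $c$ and has norm at most $4$.
\end{proposition}

\subsection{Concentrating the perturbation in balls}
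We want to produce $G$ by attaching many small handles. Done directly, this would create chains of shortcuts, which could collapse $S$ to a point. So we first move the perturbation into disjoint balls that are surrounded by collars of a fixed width. This is the central step.

\begin{proposition}[Proved in Section~\ref{sec:B}]\label{prop:B}
There are a smooth function $W\geq0$, a number $\kappa\in(0,1)$, a sequence $\ell_j\to0$ and smoothly embedded closed balls $\Omega_j\subset M$, with disjoint, relatively compact open neighbourhoods $\Omega_j'$ forming a locally finite family, such that the following holds for $g_1=(1+W)^2h$.
\begin{enumerate}[(i)]
\item There are odd self-adjoint finite rank operators $L_j$ on $L^2(\Omega_j)$ with $\|L_j\|\leq2$ such that $D^{g_1}+\sum_jL_j$ is invertible. The inverse is a Green operator of class $c$.
\item The $g_1$-distance from $\Omega_j$ to $M\setminus\Omega_j'$ is larger than $\kappa/2$. The $d_0$-diameter of $\Omega_j'$ and $\sup_{\Omega_j'}\rho$ are at most $\ell_j$.
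\item $\Omega_j'$ misses $\mathcal N_0$, and $\Omega_j$ is joined to $\mathcal V_0$ by a path of $g_0$-length at most $\ell_j$ that misses $\Omega_k'$ for all $k\neq j$.
\end{enumerate}
\end{proposition}

The collars are used as follows. Let $t_j=\dist_{g_1}(\cdot,\Omega_j)$ and $x_j\in\Omega_j$. Choose cut-off functions $\zeta_j$ that equal $1$ near $\Omega_j$, are supported in $\{t_j\leq\kappa/4\}$ and satisfy $|d\zeta_j|_{g_1}\leq8/\kappa$. For a $1$-Lipschitz function $f$ on $(X,d_0)$ put
\[f^\flat=f+\sum\nolimits_j\zeta_j\,(f(x_j)-f).\]
Then $f^\flat$ is constant near each $\Omega_j$, and on $\supp\zeta_j$ we have
\begin{equation}\label{eq:flat}
|f^\flat-f|\leq\ell_j,\qquad |df^\flat|_{g_1}\leq(1+8/\kappa)\ell_j .
\end{equation}
Thus $f^\flat-f\in C_0(M)$ and $|df^\flat|\to0$ at infinity, no matter how $g_1$ is changed inside the balls. Such a change also preserves completeness, because a divergent path either crosses infinitely many collars or eventually stays outside the balls.

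\subsection{Removing the perturbation by surgery}

\begin{proposition}[Proved in Section~\ref{sec:C}]\label{prop:D}
There is a complete metric $g_2$, equal to $g_1$ outside $\bigcup_j\Omega_j$, such that $D^{g_2}$ is invertible and its inverse is a Green operator of class $c$.
\end{proposition}

\subsection{Returning to $X$}

\begin{proposition}[Proved in Section~\ref{sec:E}]\label{prop:E}
There is a positive smooth $w\in C_0(M)$ such that $g=w^2g_2$ is admissible, $D^g$ is invertible and $[D^g]=c$.
\end{proposition}

This gives Proposition~\ref{prop:zero}.

\section{The perturbation---Proof of Proposition~\ref{prop:A}}\label{sec:A}

Removing a vanishing index obstruction by a perturbation is a familiar idea, see \cite{MP}. Here it rests on Voiculescu's theorem. Conjugation by a unitary that intertwines two representations only modulo compacts can change a $KO$-homology class, so we need the following form of it. Let $\mathcal C_0$ be the finite-dimensional algebra generated by the Clifford action and the grading.

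\begin{lemma}\label{lem:absorb}
Let $\mathcal B$ be a separable unital real $C^*$-algebra on a Hilbert space $H$ that contains the actions of $C(X)$ and $\mathcal C_0$. Let $\mathcal B$ act unitally on $H'$, with compact elements acting as zero, and suppose that $H'$ carries a Fredholm module over $C(X)$. Then there is an even unitary $U\colon H\to H\oplus H'$ that intertwines $\mathcal B$ modulo compacts and satisfies $[H,U^*TU]=[H\oplus H',T]$ for every Fredholm module $T$ over $C(X)$.
\end{lemma}

\begin{proof}
Let $H''$ be the sum of infinitely many copies of $H'$. Voiculescu's theorem, in the real form \cite[Thm.~6]{K1}, gives a sequence of orthogonal maps $H\to H\oplus H''$ that intertwine each element of $\mathcal B$ up to compact errors tending to zero. Average one of them over the finite group generated by the Clifford generators and the grading, and take the unitary part. This is an even $\Cl_n$-linear unitary $U_0$ that intertwines $\mathcal B$ modulo compacts. With the shift isomorphism $\sigma\colon H''\to H''\oplus H'$, put $U=(U_0^*\oplus1)(1\oplus\sigma)U_0$.

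For an even unitary $V$ that intertwines $C(X)$ modulo compacts, the difference $\theta(V)=[V^*TV]-[T]$ does not depend on $T$. Indeed, a rotation gives an operator homotopy from $V^*TV\oplus T'$ to $V^*T'V\oplus T$. The quantity $\theta$ is additive under compositions and direct sums, and it vanishes on exact intertwiners. Hence $\theta(U)=-\theta(U_0)+\theta(U_0)=0$.
\end{proof}

Choose a smooth function $0<\rho_0\leq\min\{1,d_0(\cdot,S)\}$. Then $\rho_0^{-2}g_0$ is complete. Let $D_0$ be its Dirac operator and $F=D_0(1+D_0^2)^{-1/2}$. In this metric the gradients of $d_0$-Lipschitz functions tend to zero at infinity, so $F$ is pseudolocal. Let $\mathfrak A$ be the algebra of pseudolocal operators, and let $\mathfrak J$ be the ideal of those $T\in\mathfrak A$ for which $fT$ is compact for all $f\in C_0(M)$.

\begin{lemma}\label{lem:G}
The class $c$ is represented by an odd self-adjoint unitary $G_0\in F+\mathfrak J$.
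\end{lemma}

\begin{proof}
The flip on $H\oplus H^{\mathrm{op}}$ is a degenerate Fredholm module. The algebra $C(X)\otimes\mathcal C_0$ acts on this space faithfully and without nonzero compact elements. By Lemma~\ref{lem:absorb} the space absorbs any representative of $c$. So $c$ is represented by a module $(H_1,F_1)$ on which $C_0(M)$ acts nondegenerately.

Since $c|_M=[H,F]$, the two modules become operator homotopic over $C_0(M)$ after we add degenerate modules and apply a unitary equivalence \cite[\S6]{K2}. We compress to the subspace on which $C_0(M)$ acts nondegenerately. There all actions extend uniquely to $C(X)$. We obtain a degenerate $C(X)$-module $(H',F')$ and a representative $T$ of $c$ on $H\oplus H'$ that is operator homotopic to $F\oplus F'$ over $C_0(M)$.

Let $\sum p_k^2=1$ be a locally finite smooth partition of unity on $M$, with compact supports whose $d_0$-diameters tend to zero. If $A$ commutes with $C_0(M)$ modulo compacts, then $\sum p_kAp_k$ is pseudolocal, and its difference from $A$ is locally compact on $M$. So the homotopy gives a path of odd self-adjoint unitaries in $\mathfrak A/\mathfrak J$, formed on $H\oplus H'$. The endpoints are conjugate by a product of exponentials of even skew-adjoint elements, and these lift to $\mathfrak A$. After conjugating $T$ we thus have $T-(F\oplus F')\in\mathfrak J$.

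Next we absorb $H'$. Let $\mathcal C=\mathcal C_0\oplus\mathcal C_0\phi$ be obtained by adjoining an odd $\Cl_n$-linear self-adjoint involution $\phi$. A degenerate module is a representation of $C(X)\otimes\mathcal C$. Let $\mathcal B$ be generated by $C(X)$, $\mathcal C_0$ and $F$. The principal symbol at a unit covector $\xi$ is a representation of $\mathcal B$ that kills compact elements and sends $F$ to $\I\xi\cdot$. The algebra $\mathcal C_0$ acts faithfully on $\Cl_n$, so the symbols at $\xi$ and $-\xi$ together are faithful on $\mathcal C$. Since $M$ is dense in $X$, all the symbols together define a homomorphism $\mathcal B\to C(X)\otimes\mathcal C$ with $F\mapsto\phi$. Hence Lemma~\ref{lem:absorb} applies to $H'$, and $U^*TU\in F+\mathfrak J$ represents $c$.

As $\ind c=0$, a compact perturbation makes this operator invertible. Let $G_0$ be its sign.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:A}]
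We arrange a positivity condition in the spirit of \cite{Ku}. Put $J=G_0-F$. Up to a null set, decompose $M$ into a locally finite family of disjoint, relatively compact open sets. On each of them $J$ is compact. Hence there is an even projection $P$, with range spanned by finitely many compactly supported smooth spinors in each set, such that $J-PJP$ is compact and of norm at most $1/8$. Then $G=F+PJP$ is pseudolocal, $\|G\|\leq9/8$, $G^2\geq3/4$ and $[G^{-1}]=c$.

For $p\in C_c^\infty(M)$ the operators $PpD_0p$ and $D_0[p,F]$ are bounded, the latter because $[p,F]$ has order $-1$. Since $FD_0\geq0$, there are constants $C_k$ with
\[\langle G\psi,p_kD_0p_k\psi\rangle\geq-C_k\|\psi\|^2\qquad(\psi\in C_c^\infty),\]
where the $p_k$ are as above. Choose $a_k\in(0,1]$ with $\sum a_kC_k\leq1/4$. Put $a=\sum a_kp_k^2$ and $\rho=a\rho_0$. Then $h=\rho^{-2}g_0$ is complete, and by \eqref{eq:conf}
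\[D^h=aD_0+\tfrac12\,da\cdot{}=\sum\nolimits_ka_k\,p_kD_0p_k .\]
Therefore $\langle G\psi,(sD^h+G)\psi\rangle\geq\frac12\|\psi\|^2$ for $s\in[0,1]$. So $R_s=(sD^h+G)^{-1}$ exists, has norm at most $4$, and is strongly continuous in $s$. For $d_0$-Lipschitz $f$, the commutator $[f,R_s]=R_s(s\,df\cdot{}+[G,f])R_s$ is compact and norm continuous, also at $s=0$. Lemma~\ref{lem:green} gives $[R_1]=[R_0]=c$.
\end{proof}

\section{Concentrating---Proof of Proposition~\ref{prop:B}}\label{sec:B}

In this section $D=D^h$, and norms, volumes $|\cdot|$ and balls refer to $h$. We write $C_n$ for constants that depend only on $n$. The small number $\kappa$ will also depend only on $n$. The idea is to read off a spinor from its values on many tiny balls. They are numerous enough to determine the slowly varying spinors, and so sparse that each of them can be conformally inflated to radius $\kappa$.

\subsection{Cutting $G$ into pieces}
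For $m\geq2$ choose finitely many nonnegative $\varphi_{ml}\in C(X)$ with $\sum_l\varphi_{ml}^2=1$ and supports of $d_0$-diameter at most $1/m$. For $m=1$ take the single function $1$. The operators $G-\sum_l\varphi_{ml}G\varphi_{ml}$ are compact.

Choose $\tau_m\in C_c^\infty(M,[0,1])$ exhausting $M$, with $\tau_{m+1}=1$ near $\supp\tau_m$ and $|d\tau_m|\leq1/2$. We can make $\|[G,\tau_m]\|$ as small as we like. Indeed, along any exhaustion these compact operators tend to zero weakly, so suitable convex combinations tend to zero in norm. Put $\tau_0=0$ and $e_m=\sin(\frac\pi2\tau_m)\cos(\frac\pi2\tau_{m-1})$. Then $\sum e_m^2=1$, $\sum|de_m|^2\leq1$, and only consecutive supports meet. If the exhaustion is fast enough and the commutators are small enough, then
\begin{equation}\label{eq:cut}
\Big\|G-\sum\nolimits_{m,l}e_m\varphi_{ml}G\varphi_{ml}e_m\Big\|\leq\kappa .
\end{equation}
The function $\tilde e_m=e_{m-1}^2+e_m^2+e_{m+1}^2$, where $e_0=0$, equals $1$ on a compact neighbourhood $M_m$ of $\supp e_m$. We choose these so that only consecutive $M_m$ meet. Interpolation between $H^0$ and $H^1$ gives
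\begin{equation}\label{eq:ortho}
\sum\nolimits_m\big(\|e_m\psi\|_{1/2}^2+\|\tilde e_m\psi\|_{1/2}^2\big)\leq C_n\|\psi\|_{1/2}^2 .
\end{equation}

\subsection{Sampling on sparse balls}
For each $m$ cover $\supp e_m$, up to a null set, by finitely many small disjoint open \emph{cells} $Q\subset M_m$. In each cell choose a point $x_Q$ and a spin frame, taken from a fixed finite atlas of $M_m$. Every point lies in at most two cells. So there are open sets $Q'\subset Q\setminus\mathcal N_0$ with $|Q'|\geq|Q|/3$ that are pairwise disjoint, for all $m$ together.

Fix $m$. For small $\epsilon=\epsilon_m$ define $\delta$ by $\delta^n=c_n\kappa\epsilon^{n-1}$, so that $\epsilon/\delta\to0$ as $\epsilon\to0$. Let $\beta_n$ be the volume of the Euclidean unit ball. For each $l$ we place in $Q'$
\[\big\lfloor\varphi_{ml}(x_Q)^2\,|Q|\,/\,(\beta_n\kappa\epsilon^{n-1})\big\rfloor\]
points of \emph{colour} $(m,l)$. If $c_n$ is a small dimensional constant and $\epsilon$ is small, we can do this so that the $\delta$-balls around the points are disjoint and contained in $Q'$. Let $U_{Ql}$ be the union of the $\epsilon$-balls of colour $(m,l)$ in $Q$, and put $\mu_{Ql}=\frac\kappa\epsilon|U_{Ql}|$. Then $\mu_{Ql}/|Q|\to\varphi_{ml}(x_Q)^2$ as $\epsilon\to0$. Using the frames, define the even finite rank operators
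\[A_{ml}\psi=\sum\nolimits_Q\Big(\frac{\mu_{Ql}}{|Q|}\Big)^{1/2}\Big(\frac1{|U_{Ql}|}\int_{U_{Ql}}\psi\Big)1_Q ,\]
where terms with empty $U_{Ql}$ are omitted. The Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:CS}
\|A_{ml}\psi\|^2\leq\frac\kappa\epsilon\sum\nolimits_Q\int_{U_{Ql}}|\psi|^2 .
\end{equation}
Let $0\leq W_m\leq\kappa/\epsilon$ be smooth, equal to $\kappa/\epsilon$ on the $2\epsilon$-balls around our points, and supported in the $3\epsilon$-balls.

\begin{lemma}\label{lem:sample}
If the cells are small enough and then $\epsilon$ is small enough, all $\psi\in H^{1/2}$ satisfy
\begin{gather}
\int W_m|\psi|^2\leq C_n\big(\kappa\|\psi\|_{1/2}^2+\|\psi\|^2\big),\label{eq:trace}\\
\sum\nolimits_l\|A_{ml}\psi-\varphi_{ml}\psi\|^2_{L^2(\bigcup Q)}\leq C_n\kappa\|\psi\|_{1/2}^2 .\label{eq:sample}
\end{gather}
\end{lemma}

\begin{proof}
Write $\psi=\psi'+\psi''$, where $\psi'$ is the spectral part with $|D|\leq1/\epsilon$. Then $\int W_m|\psi''|^2\leq\frac\kappa\epsilon\|\psi''\|^2\leq\kappa\|\psi\|_{1/2}^2$. On an almost Euclidean ball, the Sobolev--Poincar\'e and H\"older inequalities, applied to $|\psi'|$, give
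\[\int_{B_{3\epsilon}}|\psi'|^2\leq C_n\epsilon^2\int_{B_\delta}|\nabla\psi'|^2+C_n(\epsilon/\delta)^n\int_{B_\delta}|\psi'|^2 .\]
We multiply by $\kappa/\epsilon$ and sum over the balls. By the choice of $\delta$, the last terms contribute at most $C_n\|\psi\|^2$. The Schr\"odinger--Lichnerowicz formula gives $\|\nabla\psi'\|_{L^2(M_m)}\leq\|D\psi'\|+C(m)\|\psi'\|$, and $\epsilon\|D\psi'\|^2\leq\|\psi\|_{1/2}^2$. So \eqref{eq:trace} holds once $\epsilon\,C(m)^2\leq1$.

For \eqref{eq:sample} we split at $|D|=1/\kappa$ instead. Then $\|\psi''\|^2\leq\kappa\|\psi\|_{1/2}^2$, and the estimate for $\psi''$ follows from \eqref{eq:CS} and \eqref{eq:trace}. The parts $\psi'$ with $\|\psi'\|\leq1$ are uniformly bounded in $C^1(M_m)$. For them the left side of \eqref{eq:sample} therefore becomes uniformly smaller than $\kappa$ when the cells and $\epsilon$ are small.
\end{proof}

Enumerate the colours that occur by $j=(m,l)$, and put $K_j=e_mA_{ml}^*GA_{ml}e_m$. This operator is odd, self-adjoint, of finite rank, and supported in the $\epsilon$-balls of colour $j$. Let $K=\sum K_j$. Apply \eqref{eq:sample} to $e_m\psi$ and sum over $m$. With \eqref{eq:cut} and \eqref{eq:ortho} we obtain
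\begin{equation}\label{eq:form}
|\langle(K-G)\psi,\psi\rangle|\leq C_n\kappa^{1/2}\|\psi\|_{1/2}^2 .
\end{equation}
We fix $\kappa$ so small that, by \eqref{eq:form} and the bounds of Proposition~\ref{prop:A},
\[T_s=D+(1-s)G+sK\colon H^{1/2}\to H^{-1/2}\]
is invertible for all $s\in[0,1]$.

\subsection{Joining the balls of one colour}
For each $j$ choose a point of $\mathcal V_0$ that is $d_0$-closest to the balls of colour $j$, and attach a very short arc to it. Join the free end of this arc and the closed $\epsilon$-balls of colour $j$ into a chain, using disjoint smooth arcs with union $\Gamma_j$. Since $n\geq3$, we can arrange that $\Gamma_j$ misses $\mathcal N_0$ and the arcs and closed $3\epsilon$-balls of all other colours. Since $d_0$ is a length metric on $M$, we can also arrange that the $d_0$-diameters of the chains tend to zero. They then form a locally finite family.

Let $\Omega_j'$ be a thin neighbourhood of the union of $\Gamma_j$ and the closed $3\epsilon$-balls of colour $j$. The Hardy--Kato inequality $\int|u|^2/|x|\leq C\|u\|^2_{H^{1/2}(\mathbb R^{n-1})}$ \cite{Herbst}, applied on the normal slices of the arcs, gives
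\[\int_{\Omega_j'}\frac{|\psi|^2}{\dist(\cdot,\Gamma_j)}\leq C(j)\|\psi\|_{1/2}^2 .\]
On the other hand, $1/\dist(\cdot,\Gamma_j)$ has infinite integral along every path that starts on $\Gamma_j$. So a truncated small multiple of this function yields a smooth $W_j'\geq0$ with $\int W_j'|\psi|^2\leq2^{-j}\|\psi\|_{1/2}^2$ whose integral along every path from $\Gamma_j$ to $M\setminus\Omega_j'$ is at least $\kappa$. We take it supported in $\Omega_j'$. Put $W=\sum_mW_m+\sum_jW_j'$. Applying \eqref{eq:trace} to $\tilde e_m\psi$ and using \eqref{eq:ortho}, we get
\begin{equation}\label{eq:W}
\int W|\psi|^2\leq C_n\|\psi\|_{1/2}^2 .
\end{equation}
In the metric $g_1=(1+W)^2h$ the $j$-th chain has distance at least $\kappa$ from $M\setminus\Omega_j'$. A sufficiently thin regular neighbourhood $\Omega_j$ of the chain is a ball, and (ii) and (iii) hold for a suitable sequence $\ell_j\to0$.

\subsection{The class}
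Let $v_s=(1+sW)^{1/2}$. By \eqref{eq:W} and $|v_s-v_t|^2\leq|s-t|W$, the map $v_s\colon H^{1/2}\to H$ is bounded and norm continuous in $s$. So $R_s=v_sT_s^{-1}v_s$ is a norm continuous path of bounded operators. On $C_c^\infty$ it is a left inverse of
\[v_s^{-1}T_sv_s^{-1}=D^{(1+sW)^2h}+(1-s)v_s^{-1}Gv_s^{-1}+\sum\nolimits_js\,v_s^{-1}K_jv_s^{-1}.\]
By \eqref{eq:CS} the terms of the last sum have norm at most $2$. They have finite rank and disjoint supports whose $d_0$-diameters tend to zero, so their sum is pseudolocal. Thus the displayed operator is essentially self-adjoint, and $R_s$ is the inverse of its closure. Lemma~\ref{lem:green}, applied with the $d_0$-Lipschitz functions, gives $[R_1]=[R_0]=c$. This is (i), with $L_j=v_1^{-1}K_jv_1^{-1}$.\qed

\section{The surgeries---Proof of Proposition~\ref{prop:D}}\label{sec:C}

We first work in a single ball.

\begin{lemma}\label{lem:local}
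Let $(Y,g)$ be a complete spin manifold of dimension $n\geq3$, and let $\Omega\subset Y$ be a closed ball. Let $L$ be an odd self-adjoint compact operator on $L^2(\Omega)$, and let $E$ be a bounded self-adjoint operator on $L^2(Y\setminus\Omega)$. There are metrics $g'$, equal to $g$ outside $\Omega$, and even unitaries $U$, equal to the identity on $L^2(Y\setminus\Omega)$, for which
\[\big\|U(D^{g'}+E-\I)^{-1}U^*-(D^g+L+E-\I)^{-1}\big\|\]
is arbitrarily small.
\end{lemma}

We produce $L$ by surgeries of dimension $0$ and then restore the topology by surgeries of dimension $1$. For the Laplacian it is known that many small handles produce nonlocal terms \cite{BK}. Connected sums for the Dirac operator were studied in \cite{Baer}, and our second step is the construction of \cite{ADH}.

In each step we compare two manifolds with a common open part, and we extend both resolvents by zero. They will be small on the spinors supported outside the common part. These two complementary spaces are isomorphic graded modules, and any isomorphism between them provides $U$.

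\subsection{Discretizing $L$}
We may assume that $L$ has a smooth kernel supported in the interior of $\Omega\times\Omega$. Identify the interior of $\Omega$ with the open unit cube, and choose a spin frame. The kernel then takes values in the odd part of $\Cl_n$, acting from the left. Let $\mathcal U\subset\mathrm{Pin}(n)$ consist of the odd monomials and their negatives. Then $L=L'+L'^*$, where $L'$ has kernel $\sum_{u\in\mathcal U}\lambda_u(x,y)\,u$ with continuous, compactly supported $\lambda_u\geq0$.

Fix pairwise distinct points $z_u,z_u'$ in the open cube. For a large integer $k$ and $a=(p,q,u)$ with $p,q\in\{0,\dots,k-1\}^n$ put
\[x_a=k^{-2}(kp+q+z_u),\qquad y_a=k^{-2}(kq+p+z_u'),\qquad u_a=u .\]
Let $m_a$ be $k^{-2n}\lambda_u(x_a,y_a)$ times the volume densities at $x_a$ and $y_a$, and discard the $a$ with $m_a=0$. If $\delta$ is a small fixed multiple of $k^{-2}$, the $2\delta$-balls around all the points are disjoint, and $m_a\leq C\delta^n$. We replace $g$ by a metric $g^\delta$ that is flat on the $\delta$-balls and satisfies $\|g^\delta-g\|_{C^1}=O(\delta)$. In these balls we use the parallel frames that agree with the given frame at the centres.

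Let $\eta(r)$ be a cut-off function with $\eta=1$ for $r\leq\delta/2$, $\eta=0$ for $r\geq\delta$ and $|\eta'|\leq4/\delta$. Let $\omega$ be the volume of $S^{n-1}$. The function $b=-\eta'(r)r^{1-n}/\omega$ has integral $1$. Writing $b_x$ for its copy centred at $x$, we set
\[L_\delta\psi=\sum\nolimits_am_a\Big(b_{x_a}u_a\int b_{y_a}\psi+b_{y_a}u_a^{-1}\int b_{x_a}\psi\Big).\]
These self-adjoint operators are uniformly bounded and supported in a fixed compact set. They converge weakly to $L$, by convergence of Riemann sums. By Rellich's lemma they converge in the form norm. Together with \eqref{eq:pert} this shows that the resolvent of $T_\delta=D^{g^\delta}+L_\delta+E$ converges in norm to that of $D^g+L+E$.

\subsection{Surgeries of dimension $0$}
Define $\epsilon_a$ by $\omega\epsilon_a^{n-1}=m_a$. Then $\theta=\max_a\epsilon_a/\delta$ tends to zero with $\delta$. Fix $a$ and drop it from the notation. Let $O\in\mathrm O(n)$ be the orientation reversing map $Oz=-u^{-1}zu$, and let $\iota(z)=\epsilon^2Oz/|z|^2$. The Kelvin transform
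\[(\mathcal K\psi)(z)=\epsilon^{n-1}\frac{z}{|z|^n}\,u\,\psi(\iota z)\]
takes spinors near $y_a$ to spinors near $x_a$. It is even and satisfies $D\mathcal K=\epsilon^2|z|^{-2}\mathcal KD$. Its inverse is given by the same formula, with $u^{-1}$ in place of $u$.

For all $a$, remove the $\epsilon_a$-balls around $x_a$ and $y_a$, and glue by $\iota$ and its spin lift $\frac z{|z|}u$. This gives a spin manifold $Y'$. Its metric is a Lipschitz conformal multiple of a smooth one, so its Dirac operator $D'$ is self-adjoint on $H^1$. By \eqref{eq:conf}, smoothing the conformal factor changes the resolvent arbitrarily little.

Given $\xi\in L^2(Y')\subset L^2(Y)$, let $\psi=(T_\delta-\I)^{-1}\xi$. Then $\|\psi\|_{H^1(\Omega)}\leq C\|\xi\|$, uniformly in $\delta$. The spinor
\[\psi'=\psi+\sum\nolimits_a\big(\eta_{x_a}\mathcal K_a\psi+\eta_{y_a}\mathcal K_a^{-1}\psi\big)\]
matches across the necks, so it lies in $H^1(Y')$. A change of variables and Hardy's inequality give
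\begin{equation}\label{eq:kelvin}
\|\eta_{x_a}\mathcal K\psi\|_{L^2(Y')}^2\leq\int_{B_\epsilon(y_a)}\frac{\epsilon^2}{r^2}|\psi|^2\leq C\theta^2\|\psi\|^2_{H^1(B_\delta(y_a))}.
\end{equation}
The second inequality holds for every $H^1$-spinor. So it also shows that $(T_\delta\pm\I)^{-1}$ is small on the removed balls.

On the removed balls we have $D\psi=\I\psi$. Hence
\[D(\eta_{x_a}\mathcal K\psi)=\I\,\epsilon^2r^{-2}\,\eta_{x_a}\mathcal K\psi+m_ab_{x_a}u\,\psi\circ\iota .\]
The first term is small by \eqref{eq:kelvin}. The map $\iota$ sends $\supp b_{x_a}$ into $B_{\epsilon/2}(y_a)$. On that ball, the interior estimate for $\nabla\psi$ and the Sobolev--Poincar\'e inequality on $B_\delta(y_a)$ give
\[\Big|\psi-\int b_{y_a}\psi\Big|\leq C\epsilon^{1-n/2}\|\nabla\psi\|_{L^2(B_\delta(y_a))}.\]
Since $\|m_ab_{x_a}\|_{L^2}\leq C\epsilon^{n-1}\delta^{-n/2}$, the second term differs from the corresponding term of $L_\delta\psi$ by at most $C\theta^{n/2}\|\nabla\psi\|_{L^2(B_\delta(y_a))}$. The same estimates hold with $x_a$ and $y_a$ exchanged. Summing over the disjoint balls, we obtain
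\[\|\psi'-\psi\|+\|(D'+E-\I)\psi'-\xi\|\leq C\theta\|\xi\| .\]
So the resolvents of $D'+E$ and $T_\delta$ differ by $O(\theta)$. We now fix a small $\delta$ and smooth the metric.

\subsection{Surgeries of dimension $1$}
Choose disjoint circles in $Y'$, each running once through one neck and closed up by an arc in $\Omega$. Surgery along them cancels the handles, for any framings. The result is diffeomorphic to $Y$ relative to $Y\setminus\Omega$. We use framings that induce the bounding spin structure on the circles, so that the spin structure extends. As $\Omega$ is a ball, we recover the spin structure of $Y$. It remains to show that one such surgery, along a circle $\Gamma$, can be performed with an arbitrarily small change of the resolvent.

Let $r$ be the distance to $\Gamma$. In normal coordinates the metric differs from $ds^2+dr^2+r^2\sigma_{n-2}$ by $O(r)$, where $\sigma_{n-2}$ is the round metric. We interpolate so that it has this form on $\{r\leq r_0\}$ and is unchanged on $\{r\geq2r_0\}$. By \eqref{eq:pert} and the Sobolev embedding, this changes $D'\colon H^1\to L^2$ little if $r_0$ is small.

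For $t<r_0/2$ replace $\{r<t\}$ by $D^2\times S^{n-2}$. Extend $r^{-2}(ds^2+dr^2)$ to a metric $\gamma$ on the disc, and extend $r$ to a smooth function with values in $(0,t]$. Let $D_t$ be the Dirac operator of the resulting metric, which is $r^2(\gamma+\sigma_{n-2})$ on $\{r\leq r_0\}$. The Dirac operator of $S^{n-2}$, with the bounding spin structure, has no spectrum in $(-\frac12,\frac12)$. By \eqref{eq:conf} this gives $\|r^{-1/2}\psi\|\leq2\|r^{1/2}D_t\psi\|$ for $\psi$ supported in $\{r<r_0\}$. With a fixed cut-off function we obtain
\begin{equation}\label{eq:noconc}
\|\psi\|_{L^2(r\leq t')}\leq C\sqrt{t'}\,\big(\|\psi\|+\|D_t\psi\|\big)\qquad(t\leq t'\leq r_0/2),
\end{equation}
with $C$ independent of $t$. By the Sobolev embedding, bounded sets in $H^1(Y')$ do not concentrate at $\Gamma$ either.

Take $t\to0$, a bounded sequence $\xi_t$, and $\psi_t=(D_t+E-\I)^{-1}\xi_t-(D'+E-\I)^{-1}\xi_t$. Then $(D'+E-\I)\psi_t=0$ on $\{r>t\}$. A subsequence converges weakly, and strongly on compact subsets of $Y'\setminus\Gamma$, to an $L^2$-solution of this equation on $Y'\setminus\Gamma$. Cut-off functions $\chi$ that vanish on $\{r\leq t'/2\}$ and equal $1$ on $\{r\geq t'\}$ can be chosen with $\|d\chi\|_{L^2}$ bounded as $t'\to0$. So the limit solves the equation on all of $Y'$, and therefore it vanishes. For fixed $\chi$ it follows that
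\[\|\chi\psi_t\|\leq\|(D'+E-\I)(\chi\psi_t)\|=\|d\chi\cdot\psi_t\|\to0 .\]
Together with \eqref{eq:noconc} this gives $\|\psi_t\|\to0$. Hence the resolvents converge in norm, and Lemma~\ref{lem:local} is proved.

\subsection{Proof of Proposition~\ref{prop:D}}
Apply Lemma~\ref{lem:local} to $\Omega_1,\Omega_2,\dots$ in turn, and use the unitaries $U$ to identify the Hilbert spaces. After $k$ steps we have an operator $T^{(k)}$, the sum of a Dirac operator and $\sum_{j>k}L_j$. Invertibility is open in the norm resolvent topology. So we can arrange that $R^{(k)}=(T^{(k)})^{-1}$ exists and $\|R^{(k)}-R^{(k-1)}\|\leq2^{-k}$. The limit metric $g_2$ is complete, as noted after Proposition~\ref{prop:B}. The limit $R^{(\infty)}$ is a left inverse of $D^{g_2}$ on $C_c^\infty$, and hence it is the inverse. The span of the functions $f^\flat$ and of $C_c^\infty(M)$ is dense in $C(X)$, so $(D^{g_2})^{-1}$ is a Green operator.

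To find its class, let $C(X')\subset C(X)$ be the algebra of functions that are constant on each $\Omega_j$. It commutes with all the unitaries $U$. The diameters of the balls tend to zero, so the identity of $X$ is homotopic to a map that collapses each of them. Hence $KO_n(X)\to KO_n(X')$ is injective, and we may work over $X'$.

We use the locally Lipschitz $f$ that are constant near each $\Omega_j$ and satisfy $|df|_{g_1}\to0$. They are dense in $C(X')$, since they include the $f^\flat$ and approximate every element of $C(X')\cap C_0(M)$. Consider $R=(1-s)R^{(k-1)}+sR^{(k)}$. After subtracting a constant, $f$ vanishes near $\Omega_k$. Then $fR\xi$ lies in the domains of both $T^{(k-1)}$ and $T^{(k)}$, and both map it to $f\xi+df\cdot R\xi$. Applying $R$ gives $[f,R]=R\,df\cdot R$. So the polygonal path from $R^{(0)}$ to $R^{(\infty)}$ is a norm continuous path of Green operators with constant $b_f$. By Lemma~\ref{lem:green} the class is $c$.\qed

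\section{The conformal change---Proof of Proposition~\ref{prop:E}}\label{sec:E}

\subsection{A metric with completion $X$}
Let $Z_j=\{t_j\leq\kappa/2\}\subset\Omega_j'$ and $\rho_1=\rho/(1+W)$, so that $g_0=\rho_1^2g_1$. Choose a smooth $w_0>0$ as follows, and put $g_3=w_0^2g_2$.
\begin{itemize}
\item Outside $\bigcup Z_j$ let $w_0=\rho_1$. There $g_3=g_0$.
\item On $Z_j\setminus\Omega_j$ let $\rho_1\leq w_0\leq\ell_j$, with $w_0=\ell_j$ where $t_j\leq\kappa/4$.
\item On $\Omega_j$ let $w_0\leq\ell_j$ decay so fast away from the boundary that $\Omega_j$ has $g_3$-diameter at most $\ell_j$.
\end{itemize}
Then $w_0\in C_0(M)$, and $Z_j$ has $g_3$-diameter at most $2\ell_j$. We check \eqref{eq:same}.

By \eqref{eq:flat} the functions $f^\flat$ are $(1+8/\kappa)$-Lipschitz for $g_3$. Taking $f=d_0(x,\cdot)$ bounds $d_0$ in terms of $d_{g_3}$. For the other bound, follow a $g_0$-short path from $x$ towards $\mathcal V_0$. If it meets some $Z_j$, stop at the first one, cross it, and leave along the path of Proposition~\ref{prop:B}(iii). In either case we reach a point of $\mathcal V_0$ whose distance from $x$ tends to zero in both metrics as $x\to S$. Since $g_3=g_0$ on $\mathcal N_0$, Lemma~\ref{lem:net} gives the second bound. So $g_3$ has completion $X$.

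\subsection{Essential self-adjointness}
Choose a smooth $w_1\in C_0(M)$ with $w_1\geq w_0$ that decays so slowly that $w_1^2g_2$ is complete. Let $\mathcal N$ be given by Lemma~\ref{lem:net} for $g_3\leq w_1^2g_2$. We take a smooth $w$ with $w_0\leq w\leq w_1$ that equals $w_0$ on $\mathcal N$ and $w_1$ outside a neighbourhood $\mathcal O$ of $\mathcal N$. By \eqref{eq:same} the metric $g=w^2g_2$ still has completion $X$.

In the following, $D=D^{g_2}$ and integrals refer to $g_2$. Suppose that $D^g$ is not essentially self-adjoint. By \eqref{eq:conf} there is then a spinor $\psi$ with $D\psi=\pm\I w\psi$ and $\int w|\psi|^2=1$. On each compact set such spinors are bounded in $H^1$, hence in $L^{2n/(n-2)}$, by constants that do not depend on $w$. As $\mathcal N$ is a closed null set, we can therefore choose $\mathcal O$ in advance so that $\int_{\mathcal O}w_1|\psi|^2\leq1$ for all of them. Then $\int w_1|\psi|^2\leq2$. By completeness there are cut-off functions $\chi_k\to1$ with compact support and $|d\chi_k|\leq w_1/k$. Integration by parts gives
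\[2\int\chi_kw|\psi|^2\leq\int|d\chi_k|\,|\psi|^2\leq2/k ,\]
which is a contradiction for large $k$.

\subsection{The resolvent and the class}
Since $w\in C_0(M)$, the operator $w^{1/2}D^{-1}w^{1/2}$ is compact. It is a left inverse of $D^g$ on $C_c^\infty$, and hence it is the inverse. So $g$ is admissible and $D^g$ is invertible.

Put $u_s=1-s+sw$ and $R_s=u_s^{1/2}D^{-1}u_s^{1/2}$. This path is norm continuous. A $g$-Lipschitz function $f$ satisfies $|df|_{g_2}\leq Cw$. So $[f,R_s]$ is compact, and $b_{f,s}=u_s^{-1}df\cdot{}$ is bounded uniformly in $s$. Lemma~\ref{lem:green} gives $[D^g]=[R_1]=[R_0]=c$.\qed

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

We saw in the introduction that $[D^g]$ is a fundamental class, and an invertible operator has index zero. By Proposition~\ref{prop:zero} it remains to realize a fundamental class $c$ of arbitrary index.

The map $\alpha\colon\Omega_n^{\mathrm{Spin}}\to KO_n(\mathrm{pt})$ is surjective \cite[Ch.~II, \S7]{LM}. Choose a closed connected spin manifold $N$ with $\alpha(N)=-\ind c$. Form the connected sums $M^\#=M\#N$ and $X^\#=X\#N$ inside a closed ball $B\subset M$. By the Mayer--Vietoris sequence there is a fundamental class $c^\#$ of $X^\#$ that agrees with $c$ on $X\setminus B$. The space $X^\#$ is path connected, so classes supported at a point restrict to zero both on $M^\#$ and on $X\setminus B$. After adding such a class we have $\ind c^\#=0$. Let $g^\#$ be an admissible metric that realizes $c^\#$, and let $g$ be any metric on $M$ that agrees with $g^\#$ near the closure of $M\setminus B$. Its completion is $X$.

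The manifold $M\sqcup N$ arises from $M^\#\sqcup S^n$ by cutting and pasting along a collar of $\partial B$, for suitable metrics on $N$ and $S^n$. As in the relative index theorem \cite{Bunke}, we rotate the two copies of the collar into each other. This defines a unitary that preserves $C_c^\infty$, commutes with $C_0(X\setminus B)$, and intertwines the Dirac operators up to a bounded operator. It follows that $g$ is admissible, that $[D^g]$ and $c$ agree on $X\setminus B$, and that $\ind[D^g]=-\alpha(N)=\ind c$. Hence $[D^g]-c$ comes from $KO_n(B)=KO_n(\mathrm{pt})$ and has index zero, so it vanishes.\qed

\subsection{The spin$^c$ version}
For a spin$^c$ manifold we use complex Hilbert spaces and complex Clifford algebras, and we fix a connection on the determinant line. Only Section~\ref{sec:C} needs changes. The set $\mathcal U$ now consists of the odd monomials multiplied by powers of $\I$. On the $\delta$-balls we also make the connection flat, which in a radial gauge is a change of size $O(\delta)$. Near a circle $\Gamma$ we make it a pull-back from $\Gamma$, and we extend it over the handle as a pull-back from $D^2$. This does not affect \eqref{eq:noconc}. Finally, $H^2(\Omega,\partial\Omega;\mathbb Z)=0$, so the spin$^c$ structure is unchanged by the surgeries.

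\begin{proof}[Proof of Corollary~\ref{cor:RR}]
Let $g_0$ be the Fubini--Study metric on $M=X_{\mathrm{reg}}$. For $x\in X$ and small $t$, the intersection of $M$ with the ambient ball $B_t(x)$ is connected, because $X$ is normal. These semialgebraic sets have bounded complexity, so their inner diameter is $O(t)$ \cite[Ch.~4]{YC}. Hence $(M,g_0)$ has completion $X$.

By \cite{BFM} the structure sheaf has a class $c\in K_0(X)$ that restricts to $[M]$ and whose pairing with an algebraic vector bundle $E$ is $\chi(X,E)$. We realize $c$ by the spin$^c$ version of Theorem~\ref{thm:main}. If $E$ is described by a $g$-Lipschitz projection $p$, this pairing is the index of the twisted operator $pDp$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AG} P.~Albin and J.~Gell-Redman, \emph{The index formula for families of Dirac type operators on pseudomanifolds}, J. Differential Geom. 125 (2023).

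\bibitem{ADH} B.~Ammann, M.~Dahl and E.~Humbert, \emph{Surgery and harmonic spinors}, Adv. Math. 220 (2009).

\bibitem{BJ} S.~Baaj and P.~Julg, \emph{Th\'eorie bivariante de Kasparov et op\'erateurs non born\'es dans les $C^*$-modules hilbertiens}, C. R. Acad. Sci. Paris 296 (1983).

\bibitem{Baer} C.~B\"ar, \emph{Metrics with harmonic spinors}, Geom. Funct. Anal. 6 (1996).

\bibitem{BFM} P.~Baum, W.~Fulton and R.~MacPherson, \emph{Riemann--Roch and topological $K$-theory for singular varieties}, Acta Math. 143 (1979).

\bibitem{BPR} B.~Botvinnik, P.~Piazza and J.~Rosenberg, \emph{Positive scalar curvature on spin pseudomanifolds: the fundamental group and secondary invariants}, SIGMA 17 (2021), 062.

\bibitem{BG} J.-P.~Bourguignon and P.~Gauduchon, \emph{Spineurs, op\'erateurs de Dirac et variations de m\'etriques}, Comm. Math. Phys. 144 (1992).

\bibitem{BK} L.~Boutet de Monvel and E.~Khruslov, \emph{Averaging of the diffusion equation on Riemannian manifolds of complex microstructure}, Trans. Moscow Math. Soc. (1997).

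\bibitem{Bunke} U.~Bunke, \emph{A $K$-theoretic relative index theorem and Callias-type Dirac operators}, Math. Ann. 303 (1995).

\bibitem{Chou} A.~W.~Chou, \emph{The Dirac operator on spaces with conical singularities and positive scalar curvatures}, Trans. Amer. Math. Soc. 289 (1985).

\bibitem{GP} N.~Gro{\ss}e and N.~Pederzani, \emph{Homotopy equivalence of spaces of metrics with invertible Dirac operator}, arXiv preprint (2019).

\bibitem{HLV} L.~Hartmann, M.~Lesch and B.~Vertman, \emph{On the domain of Dirac and Laplace type operators on stratified spaces}, J. Spectr. Theory 8 (2018).

\bibitem{Herbst} I.~W.~Herbst, \emph{Spectral theory of the operator $(p^2+m^2)^{1/2}-Ze^2/r$}, Comm. Math. Phys. 53 (1977).

\bibitem{HR} N.~Higson and J.~Roe, \emph{Analytic $K$-homology}, Oxford University Press, 2000.

\bibitem{K1} G.~G.~Kasparov, \emph{Hilbert $C^*$-modules: theorems of Stinespring and Voiculescu}, J. Operator Theory 4 (1980).

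\bibitem{K2} G.~G.~Kasparov, \emph{The operator $K$-functor and extensions of $C^*$-algebras}, Math. USSR Izv. 16 (1981).

\bibitem{Ku} D.~Kucerovsky, \emph{The $KK$-product of unbounded modules}, $K$-Theory 11 (1997).

\bibitem{LM} H.~B.~Lawson and M.-L.~Michelsohn, \emph{Spin geometry}, Princeton University Press, 1989.

\bibitem{Lott} J.~Lott, \emph{A Dolbeault--Hilbert complex for a variety with isolated singular points}, Ann. $K$-Theory 4 (2019).

\bibitem{MP} R.~B.~Melrose and P.~Piazza, \emph{Families of Dirac operators, boundaries and the $b$-calculus}, J. Differential Geom. 46 (1997).

\bibitem{PS} W.~Pardon and M.~Stern, \emph{$L^2$-$\bar\partial$-cohomology of complex projective varieties}, J. Amer. Math. Soc. 4 (1991).

\bibitem{YC} Y.~Yomdin and G.~Comte, \emph{Tame geometry with application in smooth analysis}, Lecture Notes in Math. 1834, Springer, 2004.

\end{thebibliography}

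\end{document}
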